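\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}[thm]{Problem}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\A}{\mathfrak{A}}

\title[A short proof of non-autonomous maximal regularity]{A short proof of the Auscher--Egert theorem on non-autonomous maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K15. Secondary: 47A07, 46E35.}
\keywords{maximal regularity, divergence-form operators, Sobolev multipliers, contraction principle}

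\begin{document}

\begin{abstract}
Auscher and Egert proved maximal regularity in $\L^2(\Omega)$ for parabolic equations in divergence form whose complex coefficients have half a time-derivative in a scale invariant sense. We give an elementary proof of their theorem. It uses neither commutator theorems nor the theory of $\BMO$: an estimate for step functions shows that the equation is a contractive perturbation of the heat equation. The argument also works under a strictly weaker assumption on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider complex Hilbert spaces $V \subseteq H \subseteq V^*$ with dense and continuous inclusions, $V^*$ being the anti-dual of $V$. Let $\A(t): V \to V^*$, $t \in [0,T]$, be the operators associated with a measurable family of uniformly bounded and uniformly quasi-coercive sesquilinear forms $\fa(t,\cdot,\cdot)$ on $V$. By a theorem of J.L.~Lions \cite[p.~513]{DL}, the problem
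\begin{align}
\label{Eq: Cauchy}
 u'(t) + \A(t)u(t) = f(t), \qquad u(0)=0
\end{align}
has exactly one solution in $\H^1(0,T;V^*) \cap \L^2(0,T;V)$ whenever $f \in \L^2(0,T;V^*)$. The following question goes back to \cite[p.~68]{Lions}.

\begin{pb}
\label{Pb: Lions}
How much regularity of $t \mapsto \A(t)$ guarantees maximal regularity in $H$, that is, $u \in \H^1(0,T;H)$ for all $f \in \L^2(0,T;H)$?
\end{pb}

The threshold is half a derivative. Any larger order suffices, as shown by Ouhabaz and Spina \cite{OS} on the H\"older scale and by Dier and Zacher \cite{DZ} on the $\L^2$-Sobolev scale. H\"older continuity of order $\frac12$ does not suffice. This is due to Fackler \cite{Fackler} for abstract forms and to Niebel \cite{Niebel} for operators in divergence form. There are also positive results at the threshold. Achache and Ouhabaz \cite{AO} treat forms of class $\H^{1/2}$ that have the uniform Kato square root property and satisfy a local smallness condition. Auscher and Egert \cite{AE} treat operators in divergence form on arbitrary open sets under a scale invariant condition. The purpose of this note is to prove the latter theorem from scratch, by a shorter and more elementary argument.

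\subsection{Notation and statement of the theorem}
\label{Subsec: Notation}

From now on $\Omega \subseteq \IR^n$ is open and non-empty, $H = \L^2(\Omega)$, and $V$ is a closed subspace of $\H^1(\Omega)$ with $\H_0^1(\Omega) \subseteq V$. The choice of $V$ accounts for Dirichlet, Neumann, or mixed boundary conditions. The forms are
\begin{align*}
 \fa(t,v,w) = \int_\Omega A(t,x) \nabla v(x) \cdot \overline{\nabla w(x)} \d x,
\end{align*}
where $A: [0,T] \times \Omega \to \IC^{n \times n}$ is measurable and, for some $0 < \lambda \leq \Lambda$, satisfies
\begin{align}
\label{Eq: ellipticity}
 \Re (A(t,x)\xi \cdot \overline{\xi}) \geq \lambda |\xi|^2, \qquad |A(t,x) \xi| \leq \Lambda |\xi| \qquad (\xi \in \IC^n)
\end{align}
almost everywhere. Matrices carry the operator norm. If $\nabla^*: H^n \to V^*$ is the adjoint of $\nabla: V \to H^n$, then $\A(t) = \nabla^* A(t,\cdot) \nabla$. We write $\|\cdot\|_H$ and $(\cdot \mid \cdot)$ for the norm and inner product of both $H$ and $H^n$, and $\ell(I)$ for the length of an interval $I$.

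For a function $g$ on $\IR$ with values in a Hilbert space $Y$ we put
\begin{align*}
 \|g\|_2^2 := \int_\IR \|g(t)\|_Y^2 \d t, \qquad [g]^2 := \int_\IR \int_\IR \frac{\|g(t)-g(s)\|_Y^2}{|t-s|^2} \d s \d t.
\end{align*}
The space $\H^{1/2}(\IR;Y)$ has norm $(\|g\|_2^2 + [g]^2)^{1/2}$, and $\H^{1/2}(0,T;Y)$ is defined in the same way with integrals over $(0,T)$. Let $\widehat{g}$ be the unitary Fourier transform in $t$. Plancherel's theorem and $\int_\IR |\e^{\mathrm{i} \tau h} - 1|^2 h^{-2} \d h = 2\pi |\tau|$ give
\begin{align}
\label{Eq: Plancherel}
 [g]^2 = 2\pi \int_\IR |\tau| \, \|\widehat{g}(\tau)\|_Y^2 \d \tau.
\end{align}

\begin{thm}[{Auscher--Egert \cite[Thm.~2]{AE}}]
\label{Thm: Main}
In the setting above, suppose that there is $M \geq 0$ such that for a.e.\ $x \in \Omega$ and all intervals $I \subseteq [0,T]$,
\begin{align}
\label{Eq: Ass}
 \int_I \int_I \frac{|A(t,x)-A(s,x)|^2}{|t-s|^2} \d s \d t \leq M \ell(I).
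\end{align}
Then for every $f \in \L^2(0,T;H)$ the solution $u$ of \eqref{Eq: Cauchy} satisfies
\begin{align}
\label{Eq: Main estimate}
 \|u\|_{\H^1(0,T;H)} + \|u\|_{\H^{1/2}(0,T;V)} \leq C \|f\|_{\L^2(0,T;H)},
\end{align}
with $C$ depending only on $\lambda$, $\Lambda$, $M$, and $T$.
\end{thm}

In \cite{AE} the constant may also depend on $n$. We solve the equation on the real line in Section~\ref{Sec: real line} and deduce Theorem~\ref{Thm: Main} in Section~\ref{Sec: proof}. Beyond basic integration theory, the tools are Plancherel's theorem, the Lax--Milgram lemma for the Laplacian, and the contraction principle. In Section~\ref{Sec: remarks} we weaken \eqref{Eq: Ass}.

\subsection{Comparison to earlier proofs}

The proof in \cite{AE} rests on two theorems from harmonic analysis. Strichartz' characterization of $\BMO$-Sobolev spaces \cite{Strichartz} turns \eqref{Eq: Ass} into $D_t^{1/2} A(\cdot,x) \in \BMO$, and Murray's theorem \cite{Murray} then bounds the commutator of $A(\cdot,x)$ and $D_t^{1/2}$ on $\L^2(\IR)$. To apply this bound, the parabolic operator is made coercive by means of the Hilbert transform, higher regularity is proved for Lipschitz coefficients, and the general case is reached by mollification and weak compactness. Trostorff and Waurick \cite[Thms.~6.2 and 6.4]{TW} gave a second proof within the theory of evolutionary equations. It is the only other one that we know, and it also uses the theorems of Strichartz and Murray.

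None of these steps is needed here, for two reasons. First, an $\L^2$-bound for the commutator is more than the equation requires. An error term $\varepsilon [g]$ is harmless, and once it is allowed, a geometric series does the job (Lemma~\ref{Lem: multiplier}). Second, we construct the solution directly in the desired space by iterating the heat equation, so there is no \emph{a priori} computation to be justified.

Several ideas are borrowed. Closest to Lemma~\ref{Lem: multiplier} is \cite[Lem.~5.3]{DZ}, where Dier and Zacher use the same splitting of a product and the same type of error term, but assume Sobolev regularity of order larger than $\frac12$. The principle that solvability in $\H^{1/2}$ leads to maximal regularity is in \cite{DZ, TW}, and the return from the real line to the Cauchy problem follows \cite{DZ, AE}. Reducing a multiplier bound to a weighted inequality, and deriving the latter from the growth of the weight, is classical in the theory of Sobolev multipliers \cite{MS}. Finally, the comparison with the Laplacian by a contraction is the device behind Meyers' $\L^p$-estimate \cite{Meyers} and Gr\"oger's parabolic version of it \cite{Groger}. Our contribution is the observation that \eqref{Eq: Ass} gives the weighted inequality directly and that this makes Meyers' device work in $\H^{1/2}$ with respect to time.

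\section{The equation on the real line}
\label{Sec: real line}

\noindent The regularity of the coefficients enters through the following lemma on functions of one variable.

\begin{lem}
\label{Lem: multiplier}
Let $b: \IR \to \IC^{n \times n}$ be measurable with $|b| \leq k \leq 1$ almost everywhere, and suppose that
\begin{align}
\label{Eq: Ass b}
 \int_I \int_I \frac{|b(t)-b(s)|^2}{|t-s|^2} \d s \d t \leq K \ell(I)
\end{align}
for all intervals $I$ with $\ell(I) \leq T$. For each $\varepsilon > 0$ there is $C_\varepsilon > 0$, depending only on $\varepsilon$, $K$, and $T$, such that
\begin{align*}
 [bg] \leq (k+\varepsilon) [g] + C_\varepsilon \|g\|_2 \qquad (g \in \H^{1/2}(\IR;\IC^n)).
\end{align*}
\end{lem}

\begin{proof}
Set
\begin{align*}
 w(t) := \int_\IR \frac{|b(t)-b(s)|^2}{|t-s|^2} \d s, \qquad \|g\|_w^2 := \int_\IR |g(t)|^2 w(t) \d t.
\end{align*}
From $b(t)g(t) - b(s)g(s) = b(s)(g(t)-g(s)) + (b(t)-b(s))g(t)$ we obtain $[bg] \leq k[g] + \|g\|_w$. It remains to prove $\|g\|_w \leq \varepsilon [g] + C_\varepsilon \|g\|_2$.

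\smallskip

\emph{Step 1: Step functions.} Let $0 < r \leq \min\{1,T/3\}$ and let $I$ be an interval of length $r^2$. Its $r$-neighbourhood $J$ has length at most $3r \leq T$. Using \eqref{Eq: Ass b} on $J$ for the points $s \in J$, and $|b| \leq 1$ for the others, we find
\begin{align}
\label{Eq: growth}
 \int_I w(t) \d t \leq 3Kr + r^2 \int_{|h| \geq r} \frac{4}{h^2} \d h = \kappa^2 r, \qquad \kappa := \sqrt{3K+8}.
\end{align}
Let $\mathcal{D}_j$ be the partition of $\IR$ into the intervals $4^{-j}[m,m+1)$, $m \in \IZ$, where $2^{-j} \leq \min\{1,T/3\}$. By \eqref{Eq: growth} with $r = 2^{-j}$, the mean of $w$ over each $I \in \mathcal{D}_j$ is at most $\kappa^2 2^j$. Hence,
\begin{align}
\label{Eq: step}
 \|\varphi\|_w \leq \kappa 2^{j/2} \|\varphi\|_2 \qquad \text{if $\varphi$ is constant on each $I \in \mathcal{D}_j$.}
\end{align}

\emph{Step 2: Telescoping.} Let $g_j$ be the step function that equals the mean of $g$ on each $I \in \mathcal{D}_j$. Jensen's inequality gives $\|g_j\|_2 \leq \|g\|_2$ and
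\begin{align*}
 \|g-g_j\|_2^2 \leq \sum_{I \in \mathcal{D}_j} 4^j \int_I \int_I |g(t)-g(s)|^2 \d s \d t \leq 4^{-j} [g]^2,
\end{align*}
since $|t-s| \leq 4^{-j}$ in each integral. Therefore $\|g_j - g_{j-1}\|_2 \leq 3 \cdot 2^{-j} [g]$, and a subsequence of $(g_j)$ converges to $g$ almost everywhere. If $2^{-N} \leq \min\{1,T/3\}$, then Fatou's lemma and \eqref{Eq: step} yield
\begin{align}
\label{Eq: telescope}
 \|g\|_w \leq \|g_N\|_w + \sum_{j>N} \|g_j - g_{j-1}\|_w \leq \kappa 2^{N/2} \|g\|_2 + 3\kappa \sum_{j>N} 2^{-j/2} [g].
\end{align}
We conclude by taking $N$ so large that $3\kappa \sum_{j>N} 2^{-j/2} \leq \varepsilon$.
\end{proof}

The second lemma concerns the heat equation. What matters most is that the constants in \eqref{Eq: constant one} are equal to $1$. We abbreviate $\X := \H^{1/2}(\IR;H^n)$.

\begin{lem}
\label{Lem: heat}
Let $c>0$. There is a linear operator
\begin{align*}
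 S: \L^2(\IR;H) \times \X \to \H^1(\IR;H) \cap \H^{1/2}(\IR;V),
\end{align*}
bounded in terms of $c$ only, such that $u = S(f,G)$ solves
\begin{align}
\label{Eq: heat}
 u' + u + c\nabla^* \nabla u = f + c\nabla^* G
\end{align}
in $\L^2(\IR;V^*)$. If $f=0$, then
\begin{align}
\label{Eq: constant one}
 \|\nabla u\|_2 \leq \|G\|_2 \qquad \text{and} \qquad [\nabla u] \leq [G].
\end{align}
\end{lem}

\begin{proof}
For $\tau \in \IR$ put $z := 1 + \mathrm{i}\tau$. By the Lax--Milgram lemma, $z + c\nabla^*\nabla: V \to V^*$ is invertible. The inverse is continuous in $\tau$, so
\begin{align*}
 v(\tau) := (z + c\nabla^*\nabla)^{-1} \big(\widehat{f}(\tau) + c\nabla^* \widehat{G}(\tau)\big)
\end{align*}
is a measurable $V$-valued function. Testing the equation for $v = v(\tau)$ with $v$ gives
\begin{align}
\label{Eq: tested}
 z\|v\|_H^2 + c\|\nabla v\|_H^2 = (\widehat{f} \mid v) + c(\widehat{G} \mid \nabla v).
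\end{align}
Let $E := |z| \|v\|_H^2 + c\|\nabla v\|_H^2$. As $\Re z > 0$, the squared modulus of the left-hand side is at least $E^2/2$. By the Cauchy--Schwarz inequality, that of the right-hand side is at most $(|z|^{-1} \|\widehat{f}\|_H^2 + c\|\widehat{G}\|_H^2) E$. Thus,
\begin{align*}
 |z|^2 \|v\|_H^2 + c|z| \|\nabla v\|_H^2 = |z| E \leq 2\|\widehat{f}\|_H^2 + 2c|z| \|\widehat{G}\|_H^2.
\end{align*}
We integrate in $\tau$ and use $\max\{1,|\tau|\} \leq |z| \leq 1+|\tau|$. By Plancherel's theorem and \eqref{Eq: Plancherel}, $v$ is the Fourier transform of a function $u =: S(f,G)$ with the asserted regularity and bound, and $u$ solves \eqref{Eq: heat} by construction. If $f=0$, then the real part of \eqref{Eq: tested} shows $\|\nabla v(\tau)\|_H \leq \|\widehat{G}(\tau)\|_H$, and \eqref{Eq: constant one} follows in the same way.
\end{proof}

The two lemmas combine into a fixed point argument.

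\begin{prop}
\label{Prop: line}
Let $A: \IR \times \Omega \to \IC^{n \times n}$ be measurable and satisfy \eqref{Eq: ellipticity}. Suppose that \eqref{Eq: Ass} holds for a.e.\ $x \in \Omega$ and all intervals $I \subseteq \IR$ with $\ell(I) \leq T$. Then for every $f \in \L^2(\IR;H)$ the equation $u' + u + \nabla^* A \nabla u = f$ has a solution with
\begin{align*}
 \|u\|_{\H^1(\IR;H)} + \|u\|_{\H^{1/2}(\IR;V)} \leq C\|f\|_2,
\end{align*}
where $C$ depends only on $\lambda$, $\Lambda$, $M$, and $T$.
\end{prop}

\begin{proof}
Put $c := \Lambda^2/\lambda$ and $B := 1 - A/c$. By \eqref{Eq: ellipticity},
\begin{align*}
 |B\xi|^2 \leq \Big(1 - \frac{2\lambda}{c} + \frac{\Lambda^2}{c^2}\Big) |\xi|^2 = k^2 |\xi|^2, \qquad k := \sqrt{1 - \lambda^2/\Lambda^2} < 1.
\end{align*}
Let $\varepsilon := (1-k)/2$ and $q := k + \varepsilon < 1$. For a.e.\ $x$, Lemma~\ref{Lem: multiplier} applies to $b = B(\cdot,x)$ with $K = M/c^2$. By Tonelli's theorem $[g]^2 = \int_\Omega [g(\cdot,x)]^2 \d x$ for $g \in \L^2(\IR;H^n)$, and likewise for $\|g\|_2^2$. Taking $\L^2$-norms in $x$, we therefore get
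\begin{align*}
 [Bg] \leq q[g] + C_\varepsilon \|g\|_2, \qquad \|Bg\|_2 \leq k\|g\|_2 \qquad (g \in \X).
\end{align*}
For the equivalent norm $\|g\|_* := [g] + \varepsilon^{-1} C_\varepsilon \|g\|_2$ on $\X$, these two bounds give $\|Bg\|_* \leq q\|g\|_*$. Now consider
\begin{align*}
 \Phi: \X \to \X, \qquad \Phi(g) := \nabla S(f,Bg) = \Phi(0) + \nabla S(0,Bg).
\end{align*}
By \eqref{Eq: constant one} we have $\|\nabla S(0,Bg)\|_* \leq \|Bg\|_* \leq q\|g\|_*$, so $\Phi$ is a contraction. Its fixed point $g$ obeys $\|g\|_* \leq (1-q)^{-1} \|\Phi(0)\|_* \leq C\|f\|_2$. By Lemma~\ref{Lem: heat}, the function $u := S(f,Bg)$ satisfies the required estimate. Since $\nabla u = g$, it solves
\begin{align*}
 u' + u + c\nabla^*\nabla u = f + c\nabla^* B\nabla u,
\end{align*}
which is the desired equation because $c(1-B) = A$.
\end{proof}

\section{The proof of the theorem}
\label{Sec: proof}

\noindent It remains to extend the coefficients and to check the initial condition.

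\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Let $p(t) := \operatorname{dist}(t,2T\IZ) \in [0,T]$ and extend $A$ to $\IR \times \Omega$ by $A(t,x) := A(p(t),x)$. This preserves \eqref{Eq: ellipticity}. An interval $I$ with $\ell(I) \leq T$ consists of at most two subintervals on which $p$ is isometric. As $|p(t)-p(s)| \leq |t-s|$, the image $p(I)$ is an interval of length at most $\ell(I)$, and a change of variables gives
\begin{align*}
 \int_I \int_I \frac{|A(t,x)-A(s,x)|^2}{|t-s|^2} \d s \d t
 &\leq 4 \int_{p(I)} \int_{p(I)} \frac{|A(t,x)-A(s,x)|^2}{|t-s|^2} \d s \d t \\
 &\leq 4M\ell(I).
\end{align*}
Extend $f$ by zero. Proposition~\ref{Prop: line}, with $4M$ in place of $M$, provides a solution $v \in \H^1(\IR;H) \cap \H^{1/2}(\IR;V)$ of
\begin{align*}
 v' + v + \nabla^* A\nabla v = \e^{-t} f
\end{align*}
with norm at most $C\|f\|_2$. For a.e.\ $t<0$ we have
\begin{align*}
 \frac{\mathrm{d}}{\mathrm{d}t} \|v\|_H^2 = 2\Re (v' \mid v) = -2\|v\|_H^2 - 2\Re (A\nabla v \mid \nabla v) \leq 0.
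\end{align*}
Thus $\|v\|_H^2$ is non-increasing, non-negative, and integrable on $(-\infty,0)$. It must vanish there, and $v(0)=0$ by continuity. Consequently $u(t) := \e^t v(t)$, $t \in [0,T]$, is the unique solution of \eqref{Eq: Cauchy}. The bound for $v$ implies \eqref{Eq: Main estimate}, since $u' = \e^t(v'+v)$ and
\[
 \|u(t)-u(s)\|_V \leq \e^T \big(\|v(t)-v(s)\|_V + |t-s| \, \|v(s)\|_V\big) \qquad (s,t \in [0,T]). \qedhere
\]
\end{proof}

\section{Further remarks and an open question}
\label{Sec: remarks}

\noindent The series in \eqref{Eq: telescope} converges with room to spare. As a result, scale invariance is not essential: any positive power of $\ell(I)$ will do.

\begin{thm}
\label{Thm: gamma}
Let $\gamma \in (0,1]$. Theorem~\ref{Thm: Main} remains true, with $C$ depending also on $\gamma$, if \eqref{Eq: Ass} is replaced by
\begin{align}
\label{Eq: Ass gamma}
 \int_I \int_I \frac{|A(t,x)-A(s,x)|^2}{|t-s|^2} \d s \d t \leq M \ell(I)^\gamma.
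\end{align}
\end{thm}

\begin{proof}
Suppose that \eqref{Eq: Ass b} holds with $K\ell(I)^\gamma$ on the right. Then the bound in \eqref{Eq: growth} becomes $K(3r)^\gamma + 8r \leq \kappa^2 r^\gamma$, the factor in \eqref{Eq: step} becomes $\kappa 2^{j(1-\gamma/2)}$, and \eqref{Eq: telescope} reads
\begin{align*}
 \|g\|_w \leq \kappa 2^{N(1-\gamma/2)} \|g\|_2 + 3\kappa \sum_{j>N} 2^{-j\gamma/2} [g].
\end{align*}
So Lemma~\ref{Lem: multiplier} persists, and with it Proposition~\ref{Prop: line}. The extension in Section~\ref{Sec: proof} satisfies \eqref{Eq: Ass gamma} with constant $4M$ for $\ell(I) \leq T$, and the rest is unchanged.
\end{proof}

Condition \eqref{Eq: Ass gamma} follows from
\begin{align*}
 \int_0^T \int_0^T \frac{|A(t,x)-A(s,x)|^2}{|t-s|^{2+\gamma}} \d s \d t \leq M \qquad (\text{a.e.\ $x \in \Omega$}),
\end{align*}
which is Dier and Zacher's condition imposed on the coefficients pointwise in $x$. To see that \eqref{Eq: Ass gamma} is strictly weaker than \eqref{Eq: Ass} when $\gamma<1$, put $\alpha := \gamma/2$, take any measurable $\psi: \Omega \to [0,T]$, and consider the scalar coefficient
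\begin{align*}
 A(t,x) = 1 + |t-\psi(x)|^\alpha.
\end{align*}
The inequality $\big||t|^\alpha - |s|^\alpha\big|^2 \leq |t-s|^2 |t|^{\alpha-1} |s|^{\alpha-1}$ yields \eqref{Eq: Ass gamma} with $M = 4/\alpha^2$. On the other hand, if $\psi(x)$ is an endpoint of $I$, then by scaling the double integral is a fixed positive multiple of $\ell(I)^\gamma$, so \eqref{Eq: Ass} fails.

For $\gamma = 0$ the series above diverges, and our argument does not decide the following.

\begin{pb}
In the setting of Section~\ref{Subsec: Notation}, does maximal regularity in $H$ hold if $A(\cdot,x)$ is merely bounded in $\H^{1/2}(0,T;\IC^{n \times n})$, uniformly for a.e.\ $x \in \Omega$?
\end{pb}

\end{document}
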